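# Bulk form factors and real time dynamics with free fermions in disguise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Fendley's spin chain with hidden free fermions, whose real time dynamics has been accessible only for selected operators at the boundary. We solve the inverse problem at every site. With the help of a second family of fermions, each term of the Hamiltonian becomes a product of four explicit operators with factorized matrix elements. This gives all form factors of the energy density, and a determinant for the autocorrelation of spin strings of any length. It also gives a deterministic classical algorithm for every few-point dynamical correlation function, at arbitrary positions, times, temperature and couplings. Its running time is quasi-polynomial in the length of the chain.

## I. Introduction

In a spin chain solved by the Jordan–Wigner transformation, the free spectrum is only the first of several exact results. Local operators are simple in terms of the eigenmodes, so Wick's theorem also gives the dynamics, and a classical computer can follow it to arbitrarily late times.

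The "free fermions in disguise" (FFD) chain of Fendley [1] has a free spectrum but no Jordan–Wigner solution [2]. Two questions follow. How does a local operator in the bulk act on the hidden fermions? And does the free spectrum make its dynamics easier than in a generic chain?

Vona, Mestyán and Pozsgay [3] solved this inverse problem for the edge operator and for certain operators generated from it, including the first term of the Hamiltonian. They also computed the corresponding infinite temperature autocorrelations. The method was extended to quenches in circuits [4] and to general frustration graphs [5], always for operators built from an edge operator. Vernier and Piroli [6] found that the degenerate levels host ancillary fermions of zero energy.

In the bulk, stationary expectation values of the energy density were obtained in [7]. That work points out that neither a fermionic expansion of the bulk terms nor an efficient simulation of their dynamics is known. Most recently, Pozsgay [8] diagonalized the Hamiltonian and an auxiliary charge with a circuit of $O(M^2)$ gates, where $M$ is the length of the chain. This makes the dynamics efficient on a quantum computer, but it does not by itself give a classical algorithm.

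In this work we solve the inverse problem for all terms of the Hamiltonian and compute their form factors. We find that bulk terms change an extensive number of occupation numbers, which explains why methods based on fermion bilinears stop near the boundary. Nevertheless, we show that all few-point correlation functions can be computed classically to additive error $\delta$ in time $\exp O(\log^3(M/\delta))$, up to a factor polynomial in the input length. To our knowledge, no subexponential method was known for bulk operators at times of order $M$.

## II. Model

The Hamiltonian is

$$H=\sum_{j=1}^M b_jh_j,\qquad h_j=Z_{j-2}Z_{j-1}X_j,\qquad Z_0=Z_{-1}=1. \tag{1}$$

The $h_j$ are Hermitian and square to one. The pair $h_j,h_k$ anticommutes if $1\le|j-k|\le2$ and commutes otherwise. We use two edge operators, $\chi_1=Z_1$ and $\chi_2=Z_1Z_2$. The operator $\chi_a$ anticommutes with $h_j$ exactly when $j\le a$.

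Until Section VII we take $M=6N-2$ and $b_j>0$. The sign of $b_j$ is changed by conjugation with $Z_j$, and other lengths and vanishing couplings are limits of this case.

## III. Solution

Let $P^{(j)}$ be the polynomial of the chain with its first $j$ sites removed:

$$P^{(j-1)}(x)=P^{(j)}(x)-xb_j^2P^{(j+2)}(x),\qquad P^{(j)}=1\ \text{ for } j\ge M. \tag{2}$$

Fendley showed that $H=\sum_{k=1}^{2N}\varepsilon_k[\Psi_k,\Psi_{-k}]$ with canonical fermions $\Psi_{\pm k}$, where the $\varepsilon_k^{-2}$ are the roots of $P^{(0)}$ [1].

We need one more known result. Set $o_0=\chi_a$ and $o_{j+1}=\frac12[H,o_j]$. Then, as formal power series,

$$\sum_{j\ge0}u^j\,\frac{\operatorname{Tr}(o_j\chi_a)}{\operatorname{Tr}1}=\frac{P^{(a)}(u^2)}{P^{(0)}(u^2)},\qquad a=1,2. \tag{3}$$

This is the component along $\chi_a$ of the path-product expansion in Section 3 of [5], for the simplicial cliques $\{1\}$ and $\{1,2\}$.

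We trade the couplings for *spectral data*. These are energies $0<\varepsilon_1<\dots<\varepsilon_{2N}$ and $0<\nu_1<\dots<\nu_N$, together with positive weights $\mu_k$ and $c_j$. We write

$$\lambda_k=\varepsilon_k^2,\qquad y_j=\nu_j^2,\qquad g(\lambda)=\sum_{j=1}^N\frac{c_j\lambda}{\lambda+y_j}, \tag{4}$$

and normalize the weights by $\sum_k\mu_k=\sum_k\mu_kg(\lambda_k)=1$. This leaves $M$ free parameters. They are tied to the couplings by

$$\frac{P^{(1)}(x)}{P^{(0)}(x)}=\sum_k\frac{\mu_k}{1-x\lambda_k},\qquad \frac{P^{(2)}(x)}{P^{(0)}(x)}=\sum_k\frac{\mu_k\,g(\lambda_k)}{1-x\lambda_k}. \tag{5}$$

This is a finite version of the Nikishin systems known to arise from recursions of the type (2), see [9].

## IV. Fermions

Take $3N$ qubits, with diagonal Pauli matrices $\sigma_1,\dots,\sigma_{2N}$ and $s_1,\dots,s_N$, and put

$$z_k=\varepsilon_k\sigma_k,\qquad \zeta_j=i\nu_js_j .$$

Let $\gamma_k$ be the Jordan–Wigner Majorana operator of the first family that flips $\sigma_k$. Let $\eta_j$ be the one of the second family that flips $s_j$. Each family is anticommuting, and the $\gamma$'s commute with the $\eta$'s. The idea of a second family is due to [6]. We construct ours directly and do not rely on an identification with theirs.

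For sets of labels we use the notation

$$x_I=\prod_{i\in I}x_i,\qquad \Delta_I(x)=\prod_{i<i'\in I}(x_{i'}-x_i),\qquad (z+\zeta)_{I\times J}=\prod_{i\in I,\,j\in J}(z_i+\zeta_j),$$

with operator products taken in increasing order. To each $n=-2,\dots,6N$ we attach $r_n=r=\lceil n/3\rceil$ and three more integers:

$$(r'_n,\alpha_n,\alpha'_n)=\begin{cases}(\lfloor r/2\rfloor,0,1)&n=3r-2,\\ (\lceil r/2\rceil,1,0)&n=3r-1,\\ (\lfloor r/2\rfloor,1,1)&n=3r.\end{cases} \tag{6}$$

With $a_k=[\mu_k/\prod_j(\lambda_k+y_j)]^{1/2}$ and $a'_j=c_j^{1/2}$ we define

$$\hat\Gamma_n=\sum_{|I|=r_n,\ |J|=r'_n}\Delta_I(\lambda)\Delta_J(y)\,(az^{\alpha_n})_I\,(a'\zeta^{\alpha'_n})_J\,(z+\zeta)_{I\times J^c}\;\gamma_I\eta_J . \tag{7}$$

Each term flips a different set of qubits, so every nonzero matrix element is a single product. The form (7) is modelled on the difference operators of quantum $Q$-systems and on minuscule monopole operators [10,11], with the $q$-shift replaced by a sign flip. No result about those operators is used.

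The normalization involves the sums

$$\tau_{k,k'}[w,w']=\sum_{|K|=k,\ |K'|=k'}\frac{\Delta_K(\lambda)^2\Delta_{K'}(y)^2\,w_Kw'_{K'}}{(\lambda+y)_{K\times K'}},\qquad \tau_n=\tau_{r_n,r'_n}[\mu\lambda^{\alpha_n},cy^{\alpha'_n}]. \tag{8}$$

Each of them is a determinant of size $\max(k,k')$, see Appendix D. The *string operator* $\Gamma_n$ is $\hat\Gamma_n/\sqrt{\tau_n}$, multiplied by $1$ or $i$ so that it is Hermitian. For $n\le0$ it is the identity.

## V. The inverse problem

**Theorem 1.** *For all positive couplings there is exactly one set of spectral data satisfying (5). The $\Gamma_n$ square to one, and any two of them commute or anticommute. The Hilbert space of the chain is unitarily equivalent to $\mathbb C^{2^{3N}}\otimes\mathbb C^{2^{3N-2}}$, in such a way that on the first factor*

$$H=\sum_k\varepsilon_k\sigma_k,\qquad \chi_1=\Gamma_1,\qquad\chi_2=\Gamma_2,\qquad h_n=\omega_n\,\Gamma_{n+2}\Gamma_n\Gamma_{n-1}\Gamma_{n-3} \tag{9}$$

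*for all $1\le n\le M$. The phases $\omega_n\in\{\pm1,\pm i\}$ do not depend on the couplings. Moreover, $\Gamma_n$ anticommutes with $h_j$ for $j\le n$ and commutes with it otherwise, so that*

$$H_{\le n}\equiv\sum_{j\le n}b_jh_j=\tfrac12\,(H-\Gamma_nH\Gamma_n). \tag{10}$$

The proof occupies Appendices A–C. The first spectator in (9) is the second tensor factor, on which all these operators act trivially.

The case $n=1$ contains the result of [3]. There the edge operator is expanded as $\sum_kC_k(\Psi_k+\Psi_{-k})$. Comparing the components of frequency $\pm2\varepsilon_k$ with those of $\Gamma_1$ gives $\mu_k=C_k^2$ and $\sigma_k=[\Psi_k,\Psi_{-k}]$.

## VI. Dynamics

We first give the form factors of $H_{\le n}$. Those of $b_nh_n$ follow by subtraction. We drop the index $n$ on $r,r',\alpha,\alpha'$.

The diagonal elements are $\sum_kz_k\,\mu_k\partial_{\mu_k}\log\tau_n$. Now take two distinct basis states that differ on a set $L$ of the $\sigma$'s and a set $L'$ of the $s$'s, and let $z,\zeta$ take their values in the bra. The matrix element vanishes unless $|L|=2\ell$ and $|L'|=2\ell'$, with $1\le\ell\le r$ and $0\le \ell'\le r'$. In that case it equals

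$$\pm\frac{\tau_{r-\ell,\,r'-\ell'}[w,w']}{\tau_n}\,(az^\alpha)_L\,(a'\zeta^{\alpha'})_{L'}\,(z+\zeta)_{L\times L'^c}\,\Delta_L(z)\,\Delta_{L'}(\zeta)\;C, \tag{11}$$

with the weights

$$w_k=\mu_k\lambda_k^\alpha\,\frac{\prod_{i\in L}(\lambda_k-\lambda_i)}{\prod_{l\in L'}(z_k-\zeta_l)},\qquad w'_j=c_jy_j^{\alpha'}\,\frac{\prod_{l\in L'}(y_j-y_l)}{\prod_{i\in L}(z_i+\zeta_j)} .$$

The sign is the matrix element of $\gamma_L\eta_{L'}$, times a sign that depends only on $n,N,\ell,\ell'$.

To define $C$, let $p(x)=\prod_{i\in L}(x-z_i)$ and $q(x)=\prod_{j\in L'}(x-\zeta_j)$. Write their odd parts as $xp_o(x^2)$ and $xq_o(x^2)$. Then

$$C=\Big(\sum_{i\in L}z_i\Big)\operatorname{Res}(p_o,q_o)\quad(\ell'\ge1),\qquad C=\delta_{\ell,1}\quad(\ell'=0), \tag{12}$$

where the resultant is taken with the formal degrees $\ell-1$ and $\ell'-1$. Thus every form factor is computable in polynomial time. Determinants of a similar kind occur in the form factors of homogeneous sine-Gordon models [12].

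For $n\le M/2-2$ the bound $\ell=r$ is attained, for all positive couplings. Hence $H_{\le n}$ changes up to $2\lceil n/3\rceil$ occupation numbers. In this range $h_{3r-2}$ is therefore not a polynomial of degree less than $2r$ in the $\Psi_{\pm k}$. Already $h_4$ is not bilinear.

Next we consider the spin string $S_n=Z_1\cdots Z_n$ at inverse temperature $\beta$. The autocorrelations of the two edge operators are

$$B_a(t)=\sum_k\mu_k\,g(\lambda_k)^{a-1}\big[\cos2\varepsilon_kt-i\tanh(\beta\varepsilon_k)\sin2\varepsilon_kt\big].$$

Put $F_{2j}=(-\partial_t^2/4)^jB_1$ and $F_{2j+1}=(-\partial_t^2/4)^jB_2$. For $n=3r-2+c$ with $c\in\{0,1,2\}$ we find

$$\langle S_n(t)S_n\rangle_\beta=\frac{\det\,[F_{2i+j+c}(t)]_{i,j=0}^{r-1}}{\det\,[F_{2i+j+c}(0)]_{i,j=0}^{r-1}} . \tag{13}$$

Two boundary functions thus determine the string autocorrelation at any depth. Formula (13) is the counterpart of the Toda structure of Ising and XY correlators [13]. Determinants of this type also solve the classical Bogoyavlensky lattice, see [14].

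For the half-infinite chain with $b_j=1$, the ratios (5) tend to $d(x)$ and $d(x)^2$ as power series, where $d=1+xd^3$. At $\beta=0$, Lagrange inversion then gives

$$B_a(t)=\sum_{k\ge0}\frac a{3k+a}\binom{3k+a}k\frac{(-4t^2)^k}{(2k)!}.$$

For $a=1$ this is the hypergeometric function of [3]. The results of this section are derived in Appendix D.

## VII. Classical simulation

For local operators in the bulk, the spectral sum has exponentially many terms. The factorized form (7) allows us to evaluate it nevertheless.

**Theorem 2.** *Let $M$ be arbitrary. Let the couplings $b_j$, the inverse temperature $\beta$ and the times $t_1,\dots,t_k$ be arbitrary rational numbers, of total bit length $\mathcal B$. Let $O_1,\dots,O_k$ be Pauli matrices at arbitrary sites, and let $0<\delta<1/2$. A deterministic classical algorithm computes*

$$\langle O_1(t_1)\cdots O_k(t_k)\rangle_\beta$$

*to additive error $\delta$ in time $2^{O(k\log^3(kM/\delta))}\operatorname{poly}(\mathcal B)$.*

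This includes $\langle h_n(t)h_m\rangle_\beta$ for all $n$ and $m$, as well as spin correlators, current correlators and out-of-time-order correlators. The times enter only through their number of digits, so they may be exponentially long. No assumption is made about gaps, level spacings or disorder.

The proof is given in Appendix E. Its idea is that a matrix element of $\Gamma_n$ is the Boltzmann weight of a logarithmic gas on the energy axis. A multipole expansion, as in [15], turns this weight into a tree tensor network [16] of small bond dimension. Time evolution acts on each leaf separately.

For $M=6N-2$ and positive couplings, the same proof covers every state $\propto\prod_k(1+m_k\sigma_k)$ with $|m_k|\le1$. This includes the ground space and the generalized Gibbs ensembles. It also covers the circuit of [3], whose evolution operator is a product of one-mode phases.

## VIII. Discussion

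The hidden fermions alone are not a convenient set of variables for the bulk of the FFD chain. Once the second family is included, every local term becomes explicit. The two families are coupled only through the factor $z_i+\zeta_j$ in (7).

Our results have two limitations. The algorithm is quasi-polynomial, and we do not know whether polynomial time is possible. We have not optimized it, so Theorem 2 is a statement about complexity rather than a practical method. Also, we treat stationary states and their local perturbations. Quenches from product states, as studied in [7], are not covered.

It would be interesting to extract the long time asymptotics of (13), and to extend (7) to chains with a longer anticommutation range.

## Appendix A: Products of two strings

We have $z^\dagger=z$ and $\zeta^\dagger=-\zeta$, and moving $\gamma_I\eta_J$ through a coefficient flips $z_i$ for $i\in I$ and $\zeta_j$ for $j\in J$. So Hermitian conjugation multiplies every term of (7) by the same sign, and $\Gamma_n$ is well defined. The squared moduli of the terms add up to $\tau_n$.

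Set $H=\sum_kz_k$ and $\dot\Gamma_m=\frac12[H,\Gamma_m]$. This operator has an extra factor $\sum_{i\in I}z_i$ in each term. Define

$$(d,d',e,e')=(r_n-r_m,\ r'_n-r'_m,\ \alpha_n-\alpha_m,\ \alpha'_n-\alpha'_m),$$

$$f(n,m)=r_m(d+d'+e)+r'_m(d'+e').$$

We prove that for $n\ge m$

$$\Gamma_n^2=1,\qquad\Gamma_n\Gamma_m=(-1)^{f(n,m)}\Gamma_m\Gamma_n,\qquad\Gamma_n\dot\Gamma_m=-(-1)^{f(n,m)}\dot\Gamma_m\Gamma_n. \tag{A1}$$

We will use two identities that follow from (6):

$$\alpha_n+2r_n-r'_n=\lceil n/2\rceil+1,\qquad\alpha_n+\alpha'_n+r_n+r'_n=\lfloor n/2\rfloor+2. \tag{A2}$$

**Expansion.** In $\hat\Gamma_n\hat\Gamma_m$, write the sets of the first factor as $K\cup A$ and $K'\cup A'$. Write those of the second as $K\cup B$ and $K'\cup B'$. Here $K,K'$ are the common parts. Let $L=A\cup B$ and $L'=A'\cup B'$, and let $O'$ be the complement of $K'\cup L'$.

The product $\Delta_I(\lambda)\gamma_I$ does not depend on the ordering of $I$, and likewise for $J$. We use the orderings $(A,K)$ and $(K,B)$, and the same for the primed sets. At fixed $K,K',L,L'$ the coefficient of $\gamma_L\eta_{L'}$ is

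$$(-1)^{|K|(|A'|+|B|+\alpha_m)+|K'|(|B'|+\alpha'_m)}\,\mathcal F\,W. \tag{A3}$$

The factor $\mathcal F$ is symmetric in $n$ and $m$. Up to a sign that depends only on $|K|$ and $|K'|$, it equals

$$\begin{aligned}&\Delta_K(\lambda)^2\Delta_{K'}(y)^2\,(a^2z^{\alpha_n+\alpha_m})_K\,(c\,\zeta^{\alpha'_n+\alpha'_m})_{K'}\,a_La'_{L'}\prod_{k\in K,\,i\in L}(\lambda_k-\lambda_i)\prod_{j\in K',\,l\in L'}(y_j-y_l)\\&\qquad\times(z+\zeta)_{L\times O'}\,(z+\zeta)_{K\times L'}\,(\zeta^2-z^2)_{K\times O'} .\end{aligned} \tag{A4}$$

The factor $W$ is a sum over the splittings of $L$ and $L'$:

$$\begin{aligned}W=\sum_{A,A'}&\operatorname{sgn}(A,B)\operatorname{sgn}(A',B')\,\Delta_A(\lambda)\Delta_B(\lambda)\Delta_{A'}(y)\Delta_{B'}(y)\\&\times z_A^{\alpha_n}z_B^{\alpha_m}\zeta_{A'}^{\alpha'_n}\zeta_{B'}^{\alpha'_m}\,(z+\zeta)_{A\times B'}\,(z-\zeta)_{B\times A'} .\end{aligned}$$

Here $\operatorname{sgn}$ is the sign of the shuffle. We regard $W$ as a polynomial in $z$ and $\zeta$, with $\lambda=z^2$ and $y=-\zeta^2$.

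Put $\ell=|B|$ and $\ell'=|B'|$, so that $|A|=\ell+d$ and $|A'|=\ell'+d'$. Let $\Lambda=|L|+|L'|$. The product in the opposite order contains

$$W^{\rm rev}(z,\zeta)=(-1)^{|A||B|+|A'||B'|+\alpha'_n|A'|+\alpha'_m|B'|}\,W(z,-\zeta). \tag{A5}$$

So we need the parity of $W$ under $\zeta\to-\zeta$.

**A determinant for $W$.** Let $p$ and $q$ be the monic polynomials with roots $z_i$, $i\in L$, and $\zeta_j$, $j\in L'$. Consider three groups of Laurent polynomials:

- group 0: $x^{e+2i}$, for $0\le i<|A|+|B'|$;
- group 1: $x^{2i}q(x)$, for $0\le i<|B|$;
- group 2: $x^{e+e'+2i}p(x)$, for $0\le i<|A'|$.

Evaluate these $\Lambda$ functions at the $\Lambda$ roots of $pq$, and expand the determinant by groups. Group 1 vanishes at the $\zeta_j$, and group 2 vanishes at the $z_i$. So the three groups take the rows $A\cup B'$, $B$ and $A'$, respectively. Each minor is of Vandermonde type, and

$$(\zeta^2-z^2)_{A\times B'}\prod_{i\in B}q(z_i)\prod_{j\in A'}p(\zeta_j)=\pm(z-\zeta)_{L\times L'}\,(z+\zeta)_{A\times B'}\,(z-\zeta)_{B\times A'} .$$

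The determinant is therefore $\pm(z-\zeta)_{L\times L'}\,z_L^{-\alpha_m}\zeta_{L'}^{e-\alpha'_m}\,W$.

The lowest exponents of the three groups are $e$, $0$ and $e+e'$. By (6) they differ by at most one. Call their minimum $e_*$. By (A2) the highest exponents are

$$t_1=\Lambda-2-d,\qquad t_0=t_1+\lceil n/2\rceil-\lceil m/2\rceil,\qquad t_2=t_1+\lfloor n/2\rfloor-\lfloor m/2\rfloor .$$

We use these formal values also when a group is empty. We have $|t_0-t_2|\le1$. Let $t_*=\max(t_0,t_2)$.

If $n=m$, all $\Lambda$ functions are polynomials of degree at most $\Lambda-2$. So $W=0$ unless $\Lambda=0$, which proves $\Gamma_n^2=1$. The other two relations in (A1) follow for $n=m$.

Now let $n>m$, so that $t_*>t_1$. The three differences between the highest and lowest exponents add up to $3\Lambda-6$. It follows that $h=t_*-e_*+1-\Lambda$ is non-negative. It depends only on $n$ and $m$.

Adjoin the $h$ functions $x^{e_*+j}pq$, for $0\le j<h$. Let $C$ be the determinant of the coefficients of all $\Lambda+h$ functions in the basis $x^{e_*},\dots,x^{t_*}$. Division by the monic polynomial $pq$ shows that the evaluation determinant is $\pm C$ times the determinant of $x^{e_*},\dots,x^{e_*+\Lambda-1}$ at the roots. Hence

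$$W=\pm\Delta_L(z)\,\Delta_{L'}(\zeta)\,z_L^{\alpha_m+e_*}\zeta_{L'}^{\alpha'_m-e+e_*}\,C. \tag{A6}$$

**Parity.** The coefficient of $x^j$ in $q$ has parity $j+d'$ in $\zeta$. Groups 0 and 2 do not depend on $\zeta$. We use them for column operations in $C$.

Group 0 contains every monomial of parity $e$ in the range $[e_*,t_*]$. So these monomials can be deleted from group 1. Each of the $\ell$ columns of group 1 then has parity $d'+e+1$ in $\zeta$.

Group 2 is $p$ times every monomial of parity $e+e'$ in the range $[e_*,t_*-|L|]$. So these monomials can be deleted from the factor $x^{e_*+j}q$ of each adjoined column. That column then has a definite parity, which depends only on $j,n,m$.

Finally, $|L'|=2\ell'+d'$. So $\Delta_{L'}(\zeta)$ has parity $\ell'+\text{const}$, and the power of $\zeta_{L'}$ in (A6) has constant parity. Here and below, "const" depends only on $n$ and $m$. Altogether $W$ has parity $\ell(d'+e+1)+\ell'+\text{const}$, and (A5) becomes

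$$W^{\rm rev}=(-1)^{\ell(d+d'+e)+\ell'(d'+e')+\text{const}}\,W .$$

If $d'\ge0$, take $\ell=\ell'=0$. Then $W=W^{\rm rev}$ is a single nonzero term, so the constant is even. The only other case is $n=m+1=3r$ with $r$ odd. There $(d,d',e,e')=(0,-1,0,1)$, and the choice $\ell=0$, $\ell'=1$ gives the same conclusion.

The signs in (A3) for the two orders differ by $(-1)^{|K|(d+d'+e)+|K'|(d'+e')}$. Since $|K|+\ell=r_m$ and $|K'|+\ell'=r'_m$, the second relation in (A1) follows.

For the third relation, each term of $\Gamma_n\dot\Gamma_m$ carries the extra factor $\sum_Bz-\sum_Kz$. Each term of $\dot\Gamma_m\Gamma_n$ carries $\sum_Bz+\sum_Kz$. The $K$ parts already have the required relative sign.

The $B$ part replaces $W$ by a sum $\dot W$. It is obtained by multiplying group 1 by $1+ux$ and differentiating at $u=0$. So $\dot W$ is a sum of determinants in which one column of group 1 is multiplied by $x$. The exponents stay in range because $t_1<t_*$, and the parity of that one column is reversed. This completes the proof of (A1).

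## Appendix B: Recovering the FFD algebra

Let $\mathrm{Ad}_n$ denote conjugation by $\Gamma_n$. By (A1) these maps commute. Define

$$G_m=\tfrac12(H-\mathrm{Ad}_mH)=\dot\Gamma_m\Gamma_m .$$

Then $G_0=0$. Also $G_M=H$, because $\Gamma_M$ flips every $\sigma_k$.

For $n\ge m$, (A1) gives $\mathrm{Ad}_nG_m=-G_m$. For $n<m$ it follows that

$$\mathrm{Ad}_nG_m=\tfrac12(1-\mathrm{Ad}_m)(H-2G_n)=G_m-2G_n .$$

Hence $H_j=G_j-G_{j-1}$ anticommutes with $\Gamma_n$ for $n\ge j$ and commutes with it for $n<j$. Moreover $H=\sum_{j=1}^MH_j$.

**The monomial in (9) has the same commutation pattern.** Let $T_j=\{j+2,j,j-1,j-3\}$. By (6) and (A2), each of $r_n,r'_n,\alpha_n,\alpha'_n$ is a linear function of $n$ plus functions of period 2 and 3. So its values at $j+2$ and $j-3$ have the same sum as its values at $j$ and $j-1$. Therefore $\sum_{n\in T_j}f(n,m)$ is even.

For $n<m$ the correct commutation exponent is $f(m,n)$. Modulo 2 it equals $f(n,m)+Q$, where

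$$Q=d^2-dd'+d'^2+de+d'e' .$$

Put $X=e+2d-d'$ and $Y=e+e'+d+d'$. Then $3Q=(X^2-XY+Y^2)-(e^2+ee'+e'^2)$. By (A2), $X+Y=n-m$ and $|X-Y|\le1$. By (6), the second bracket is $0$ if $3$ divides $n-m$ and $1$ otherwise. So $Q$ depends only on $s=m-n$:

$$Q(s)=\frac{s^2}{12}+\frac{[2\nmid s]}4-\frac{[3\nmid s]}3 .$$

It vanishes for $|s|\le2$, and it satisfies $Q(s+3)+Q(s-2)-Q(s+1)-Q(s)=1$. Hence $\sum_{n\in T_j,\,n<m}Q(m-n)$ is zero for $m<j$ and odd for $m\ge j$. This is the pattern of $H_j$.

**The strings generate all operators on the $3N$ qubits.** Suppose that $\prod_m\Gamma_m^{u_m}$, with $u_m\in\{0,1\}$, commutes with all strings. Commutation with the monomials above makes $\sum_{m\ge j}u_m$ even for every $j\le M$. So a nontrivial product of this kind consists of two of $\Gamma_M,\Gamma_{M+1},\Gamma_{M+2}$.

Each of these three has a single term in (7). Their pair products are proportional to $\prod\sigma_k$, $\prod s_j$ and $\prod\sigma_k\prod s_j$. Each of those anticommutes with $\Gamma_1$ or with $\Gamma_2$, which is a contradiction. So every nontrivial product is traceless, and the $4^{3N}$ products form an operator basis.

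It follows that $H_j$ is a scalar multiple of $\prod_{n\in T_j}\Gamma_n$. We write $H_j=b_jh_j$, with $h_j$ as in (9), Hermitian, and $b_j\ge0$.

The number of $n\in T_j$ with $n\ge i$ is odd exactly when $1\le|i-j|\le2$. So the $h_j$ satisfy the FFD relations. Since $f(2,1)$ is even, $\Gamma_1$ and $\Gamma_2$ commute, and they have the relations of $\chi_1$ and $\chi_2$.

These $6N$ operators generate all strings. The abstract algebra defined by their relations has dimension at most $4^{3N}$, so it is the full matrix algebra of the $3N$ qubits. The spin chain carries a $*$-representation of the same algebra, and is therefore a multiple of ours. This proves (9) and (10) for the couplings $b_j$ just constructed.

## Appendix C: All positive couplings occur

Appendix B defines a continuous map $\Phi$ from the $M$-dimensional manifold of spectral data to $[0,\infty)^M$.

**The image is open.** The couplings determine the infinite temperature autocorrelations of $\Gamma_1$ and $\Gamma_2$. By (7) these are $\sum_k\mu_kg(\lambda_k)^{a-1}\cos2\varepsilon_kt$. So the couplings determine $\lambda_k$, $\mu_k$ and $g(\lambda_k)$. They also determine $g$, because the difference of two functions $g(\lambda)/\lambda$ has a numerator of degree less than $2N$.

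Thus $\Phi$ is injective. By invariance of domain its image is open in $\mathbb R^M$, and so lies in $(0,\infty)^M$. Formula (3) now gives (5), and the same argument shows that (5) has at most one solution.

**The image is closed in $(0,\infty)^M$.** Take a sequence of data whose couplings converge to positive values. By (5), $P^{(0)}=\prod_k(1-x\lambda_k)$. Its leading coefficient $b_1^2b_4^2\cdots b_M^2$ has a nonzero limit, so the $\lambda_k$ have positive limits. Write

$$g(\lambda)=\int\frac{\lambda(1+y)}{\lambda+y}\,d\rho(y),$$

where $\rho$ is a measure on the compact interval $[0,\infty]$. The normalization bounds its mass. Along a subsequence the $\mu_k$ converge, $\rho$ converges to a measure with at most $N$ atoms, and (5) holds in the limit.

By (2), a common zero of $P^{(0)},P^{(1)},P^{(2)}$ would also be a zero of $P^{(M)}=1$. So in the limit the $\lambda_k$ remain distinct and the $\mu_k$ remain positive. We must still show that the limiting $\rho$ has $N$ atoms in $(0,\infty)$.

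On the $2N$ points $\lambda_k$ consider the functions

$$\phi_{2i}=\lambda^i,\qquad\phi_{2i+1}=\lambda^ig(\lambda),\qquad v_j=P^{(j)}(1/\lambda)/P^{(1)}(1/\lambda).$$

We have $v_0=0$, $v_1=\phi_0$, $v_2=\phi_1$ and $b_j^2v_{j+2}=\lambda(v_j-v_{j-1})$. By induction, $v_j$ lies in the span of the $\phi_i$ with $2(j-1)/3\le i\le j-1$. Hence, for $a=1,2$, the function $\lambda^{-i}v_{3i+a}$ lies in the span of $\phi_{a-1},\dots,\phi_{a-1+i}$.

The polynomials $x^iP^{(3i+a)}(x)$, $0\le i<2N$, have degree less than $2N$ and lowest term $x^i$. So they are linearly independent on $2N$ points. Consequently $\phi_0,\dots,\phi_{2N-1}$ are independent, and so are $\phi_1,\dots,\phi_{2N}$.

Suppose that $\rho$ had fewer than $N$ atoms in $(0,\infty)$. If it has no atom at $0$, then $g/\lambda$ is a ratio of polynomials of degree less than $N$. If it has an atom at $0$, then $g$ itself is such a ratio. Either case contradicts the independence just shown.

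So the image is open, closed and nonempty in the connected set $(0,\infty)^M$, and $\Phi$ is onto. The phases $\omega_n$ are continuous and take discrete values, so they are constant. This completes the proof of Theorem 1.

In practice, write $g(1/x)=R(x)/U(x)$ with $U=\prod_j(1+xy_j)$ and $\deg R<N$. The coefficients of $U$ and $R$ are the unique solution of the linear system $UP^{(2)}\equiv RP^{(1)}\pmod{P^{(0)}}$ with $U(0)=1$.

## Appendix D: Determinant formulas

Let $k\ge k'$. Let $\psi_0,\dots,\psi_{k-1}$ be the functions $\lambda^j$, for $j<k-k'$, and $\sum_lw'_ly_l^j/(\lambda+y_l)$, for $j<k'$. Two applications of the Cauchy–Binet formula, together with the Cauchy–Vandermonde determinant, give

$$\tau_{k,k'}[w,w']=\pm\det\Big[\sum_lw_l\lambda_l^i\,\psi_j(\lambda_l)\Big]_{i,j=0}^{k-1}. \tag{D1}$$

For $k<k'$ we exchange the roles of the two families.

**Strings.** The operators $S_n$ and $\Gamma_n$ conjugate $H$ in the same way, so they have the same autocorrelation. Time evolution multiplies a term of $\Gamma_n$ by $\exp(2it\sum_{i\in I}z_i)$. The thermal state is diagonal, so only the product of each term with itself contributes. The autocorrelation is therefore $\tau_n$ with $\mu_k$ replaced by $\mu_k\langle e^{2itz_k}\rangle_\beta$, divided by $\tau_n$.

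Now apply (D1). Use $\lambda^j/(\lambda+y)=(-y)^j/(\lambda+y)+{}$a polynomial of degree $j-1$. In each of the three cases of (6), column operations turn the functions $\lambda^{\alpha}\psi_j$ into $\pm\phi_c,\dots,\pm\phi_{c+r-1}$. Multiplication by $\lambda_k$ is produced by $-\partial_t^2/4$, and (13) follows.

**Form factors.** We have $H_{\le n}=\dot\Gamma_n\Gamma_n=-\Gamma_n\dot\Gamma_n$. The diagonal elements are immediate. For the others we use Appendix A with $m=n$, where $W=0$, so that only $\dot W$ contributes.

The sizes of $K$ and $K'$ are fixed by $L$ and $L'$, and $\dot W$ does not depend on $K$ or $K'$. Summing (A4) over $K,K'$ with the help of $\lambda+y=(z+\zeta)(z-\zeta)$ gives

$$\pm\tau_{r-\ell,r'-\ell'}[w,w']\,a_La'_{L'}\,(z+\zeta)_{L\times L'^c}.$$

Among the determinants that make up $\dot W$, only the one containing the column $x^{2\ell-1}q$ reaches degree $\Lambda-1$. The others vanish. The surviving one has the form (A6) with $e=e_*=0$.

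In its coefficient determinant, the monic column $x^{2\ell-1}q$ removes the top row, and group 0 removes the even rows. What remains are $\ell-1$ shifts of $q_o$ and $\ell'$ shifts of $p_o$. For $\ell'\ge1$, the last shift of $p_o$ contributes its leading coefficient $-\sum_Lz_i$, and the rest is the Sylvester matrix. For $\ell'=0$ we have $q_o=0$, so only $\ell=1$ survives. This proves (11) and (12).

Finally let $n\le M/2-2$. Then $2r\le2N$ and $2r'\le N$, so we may take $\ell=r$ and $\ell'=r'$. Choose all $\sigma$'s and $s$'s equal to $+1$ in the bra. If $r'=0$, then $r=1$ and $C=1$.

Otherwise $p_o$ and $q_o$ have their full degrees, and $p_o(0)\ne0$. The roots of $p$ are positive, so $p(x)=p(-x)$ forces $x$ to be imaginary. The roots of $q$ lie on the positive imaginary axis, so $q(x)=q(-x)$ forces $x$ to be real. Hence $p_o$ and $q_o$ have no common root, and (11) is nonzero.

## Appendix E: Proof of Theorem 2

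**Preparation.** Append at most five spins with zero couplings, so that $M=6N-2$. Remove the signs of the couplings by conjugation with the $Z_j$. Replace each zero coupling by a positive rational number much smaller than $\delta/[M(1+|\beta|+\sum_a|t_a|)]$. By Duhamel's formula this changes the answer by a small fraction of $\delta$.

By Appendix C, the $\lambda_k$ and $y_j$ are roots of rational polynomials computable in polynomial time, and the weights are rational functions of these roots. Standard bounds for algebraic numbers show that the energies, the weights and the spacings within each family lie between $2^{-\rm poly}$ and $2^{\rm poly}$. All of them can be computed to polynomially many digits in polynomial time. After rescaling the couplings and the times, all $\varepsilon_k$ and $\nu_j$ lie in $(0,1)$.

**Reduction to strings.** The operators $Z_j$, $X_j$ and $Y_j$ act on the $h$'s by conjugation in the same way as $\Gamma_{j-1}\Gamma_j$, $\Gamma_j\Gamma_{j+2}$ and $\Gamma_{j-1}\Gamma_{j+2}$. Let $V_a$ be the pair associated with $O_a$. Then

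$$O_1(t_1)\cdots O_k(t_k)=\big[V_1(t_1)\cdots V_k(t_k)(V_1\cdots V_k)^{-1}\big]\,O_1\cdots O_k .$$

Indeed, the bracket is a product of evolution operators of $H$ with some signs flipped, and the same product arises with $O_a$ in place of $V_a$.

The bracket and the Gibbs state lie in the algebra of the $h_j$. So the expectation value vanishes unless $O_1\cdots O_k$ is proportional to a monomial $\prod_{j\in S}h_j$. This monomial has $X$ or $Y$ exactly on the sites in $S$, so $|S|\le k$.

By (9), it remains to compute the trace of a product of at most $8k$ strings, interleaved with diagonal operators that factorize over the qubits. These are unitaries and one density matrix. The phases $\omega_n$ can be found in the same way: for $b_j=1$, the normalized trace of $H\Gamma_{n+2}\Gamma_n\Gamma_{n-1}\Gamma_{n-3}$ equals $1/\omega_n$.

**Pair form and stability.** Give each of the $3N$ qubits $v$ a position $x_v$, equal to its $\varepsilon_k$ or $\nu_j$. Let $\varsigma_v$ and $\varsigma'_v$ be its values in the bra and the ket. Note that

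$$z_i+\zeta_l=\sigma_i\,|\varepsilon_i+i\nu_l|\,\exp\big[i\sigma_is_l\arg(\varepsilon_i+i\nu_l)\big].$$

So a matrix element of $\Gamma_n$ is a product of a constant, one-qubit factors, the constraint on $|I|$ and $|J|$, the Jordan–Wigner sign, and a bounded number of factors

$$\exp\sum_{v,w}\mathcal K(x_v,x_w)\,\varphi(v)\,\varphi'(w).$$

Each kernel $\mathcal K$ is the real part, or $i$ times the imaginary part, of $\log(x+\omega x')$ with $\omega\in\{1,-1,i\}$. Each of $\varphi,\varphi'$ is supported on one family, where it equals $(1\pm\varsigma\varsigma')/2$ or $(\varsigma\pm\varsigma')/2$.

Multiplying the entries of a matrix $A$ by such a function gives $(A\pm\varsigma A\varsigma)/2$ or $(\varsigma A\pm A\varsigma)/2$. This does not increase the operator norm. Expanding the exponential, we conclude that changing every kernel value by at most $\delta'$ changes $\Gamma_n$ by at most $e^{O(N^2\delta')}-1$ in norm.

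It is therefore enough to approximate the kernels to an accuracy $\delta'$ of order $\delta/(kN^2)$. In particular, we may take the $x_v$ in the kernels to be distinct dyadic rationals with polynomially many digits.

**The tree.** Bisect the interval $[\theta-1,\theta+1)$ repeatedly, where $0\le\theta<1$. We choose $\theta$ so that for every resulting interval $E$,

$$x_v\in E,\quad x_w\notin E\quad\Longrightarrow\quad|x_v-x_w|>|E|/(3N). \tag{E1}$$

For uniformly random $\theta$, a gap of length $d$ between consecutive points contains an endpoint of an interval of length at least $3Nd$ with probability at most $1/(3N)$. There are $3N-1$ gaps, so a suitable $\theta$ exists. It is found in polynomial time by fixing its binary digits with the method of conditional expectations.

Call two intervals of equal length *partners* if they are neither equal nor adjacent, while their parents are equal or adjacent. Each pair of points lies in exactly one pair of partners. We keep only the occupied intervals, down to a level at which no two of them are adjacent and each contains a single point. They form a tree of polynomial size.

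**Multipole expansion.** For an interval $D$ let $x_D$ be the midpoint of $D\cap[0,\infty)$. Let $\xi=2(x-x_D)/|D|$, so that $|\xi|\le1$ on this set. For partners $D,D'$ we have $|x_D+\omega x_{D'}|\ge|x_D-x_{D'}|\ge\frac32|D|$.

Hence, in the Taylor series of $\log(x+\omega x')$ in $\xi$ and $\xi'$, the coefficients of total degree $m\ge1$ have absolute sum at most $(2/3)^m$. We truncate the series at degree $p$.

We also replace $\xi^a$ by a number $m_{D,a}(v)$. This is the value of $\xi^a$ at the right end of the subinterval of length $2^{-p}|D|$ that contains $x_v$, rounded to a multiple of $2^{-p}$. The total error in each kernel is $O((2/3)^p)$. So $p=O(\log(kM/\delta))$ suffices, and we take $2^p\ge N$.

The exponent is now a sum, over pairs of partners, of bilinear forms in the moments

$$\sum_{x_v\in D}m_{D,a}(v)\,\varphi(v),\qquad 0\le a\le p.$$

Each moment, and each partial sum of it, takes $2^{O(p)}$ values.

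**Bond dimension.** On the edge above an interval $E$ we record the partial sums, over the points of $E$, of the moments of two kinds of intervals $D$:

1. those with $D\supseteq E$ and $|D|\le2^p|E|$;
2. those with $D\subset E$ that have an occupied partner outside $E$.

There are at most $p+1$ intervals of the first kind. For a larger $D\supset E$ the number $m_{D,a}$ is constant on $E$, so its partial sum is fixed by the moments of $E$ with $a=0$.

For an interval of the second kind, (E1) gives $4|D|>|E|/(3N)$. Such an interval also lies within three steps of an end of $E$. So there are $O(\log N)$ of them. The record therefore consists of $O(p^2)$ numbers and takes $2^{O(p^3)}$ values.

The record of a parent is a function of the records of its children. The weight of a pair of partners is inserted at their lowest common ancestor, where both sets of moments are available. The Jordan–Wigner sign between the two children, and the constraint on $|I|$ and $|J|$ at the root, need only moments with $a=0$.

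Thus every approximate string is a tree tensor network operator of bond dimension $2^{O(p^3)}$, and the tree is the same for all strings. The diagonal operators have bond dimension one. The required trace is a tree network of bond dimension $2^{O(kp^3)}$, which we contract from the leaves to the root.

The trace is a sum of $2^{\rm poly}$ products of polynomially many entries, each of modulus at most $2^{\rm poly}$. So arithmetic with polynomially many digits suffices. The total time is $2^{O(k\log^3(kM/\delta))}\operatorname{poly}(\mathcal B)$, as claimed.
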